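# Noise-independent thermal conductance singles out the harmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a pinned chain of any length between two Lévy reservoirs. For a class of even convex couplings that contains the Fermi–Pasta–Ulam–Tsingou (FPUT) potential, we prove that the thermal conductance is independent of the nature of the noise if and only if the coupling is harmonic. In every other case, two symmetric shot noises give different fluxes at almost every pair of temperatures. No smallness of the non-linearity or of the higher cumulants is assumed. For super-quadratic couplings, even or not, and all pinning constants outside a discrete set, we prove that heat can flow from cold to hot. For two oscillators of mass $m$ and friction $\gamma$, the conductance tends to exactly $\gamma/2m$ as the shots become rare, however weak the super-quadratic term is.

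## I. Introduction

Fourier's law ties the heat flux through a conductor to the temperatures at its ends, without reference to how those temperatures are maintained. For small systems this omission matters. A reservoir often acts through discrete impulses, and its noise then has infinitely many cumulants, of which the temperature fixes only one.

Morgado and Duarte Queirós [1] showed that linearly coupled oscillators are insensitive to the other cumulants. For two oscillators with quartic coupling they found a noise-dependent term at first order in the non-linearity, and they argued that chains should behave likewise. Kanazawa, Sagawa and Hayakawa [2] treated two overdamped particles with a general coupling, to first order in the higher cumulants, and found flow from cold to hot. For chains, this effect was obtained at first order in the FPUT non-linearity [3] and by simulation for power-law couplings [4]. With Gaussian reservoirs, the harmonic chain is solved [5,6] and first-order anharmonic corrections have been computed [7]. With shot noise, mixing is known for quasi-harmonic networks [8]. To our knowledge, the dependence of an anharmonic chain's conductance on the noise has so far rested on truncated expansions and numerics.

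Here we prove it without truncation. We obtain *i)* a characterisation of the harmonic chain by its insensitivity to the noise, for every length; *ii)* flow against the temperature difference, for every length; and *iii)* the exact conductance under rare shots, for two oscillators and for asymptotically harmonic chains. The argument for *i)* compares two limits. Rare strong shots act one at a time, so their flux is linear in the temperatures. Frequent weak shots give a flux that we show to be non-linear in the temperatures. The two fluxes therefore cannot agree.

## II. Model

We consider $N\ge2$ particles obeying

$$
\dot x_i=v_i,\qquad m\dot v_i=-kx_i+U'(r_i)-U'(r_{i-1})+(\delta_{i1}+\delta_{iN})(-\gamma v_i+\eta_i). \tag{1}
$$

Here $m,k,\gamma>0$, $r_i=x_{i+1}-x_i$, and the terms with $r_0$ and $r_N$ are absent. We write $z=(x,v)$ and denote the mechanical energy by $H(z)$.

The coupling $U$ is real-analytic, with $U(0)=U'(0)=0$, $U''>0$ and

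$$
\lim_{r\to\pm\infty}U''(r)/|r|^{d-2}=k_\infty\in(0,\infty)\quad\text{for some real } d\ge2. \tag{2}
$$

All polynomials with $U''>0$ qualify. Put $k_1=U''(0)$. Unless $U$ is harmonic,

$$
f(r)\equiv U'(r)-k_1r=g\,r^n+O(r^{n+1}),\qquad g\ne0,\quad n\ge2, \tag{3}
$$

and $n$ is odd when $U$ is even. The system of Ref. [1] has $N=2$ and $f=k_3r^3$.

The noises $\eta_b$, $b\in\{1,N\}$, are derivatives of independent Lévy processes with finite moments of all orders. They have zero mean, so that no static force shifts the operating point of the springs. If $\sigma_b^2$ is the Gaussian variance and $\nu_b$ the Lévy measure, the temperature is defined by $2\gamma T_b=\sigma_b^2+\int p^2\nu_b(dp)$.

Stationary states exist and have finite moments (Appendix A). In such a state, energy balance gives the flux from reservoir 1 to reservoir $N$ as

$$
J=\gamma\left(T_1/m-\langle v_1^2\rangle\right)=\gamma\left(\langle v_N^2\rangle-T_N/m\right). \tag{4}
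$$

The conductance is $J/\Delta T$, with $\Delta T=T_1-T_N$. We call it *noise-independent* if $J$ is a function of $(T_1,T_N)$ alone.

Fix an even probability density $\rho$ of unit variance and bounded support, continuous and positive at the origin. A *shot reservoir of size $\Phi$* and temperature $T$ delivers impulses $\Phi s$, with $s$ drawn from $\rho$, at the Poisson rate $\lambda=2\gamma T/\Phi^2$. We write $J_{\Phi,\Phi'}(T_1,T_N)$ for the flux with sizes $\Phi$ on the left and $\Phi'$ on the right.

The reflection $x_i\to-x_{N+1-i}$ preserves the noiseless dynamics and exchanges the two ends. We use units with $m=k_1=1$, except in formulae that display these constants.

## III. Results

In every stationary state the flux obeys the exact relation (Appendix B)

$$
J=\kappa_N\Delta T+\frac12\sum_{i=1}^{N-1}\langle f(r_i)\,w_i\rangle. \tag{5}
$$

The $w_i$ are explicit linear functions of $z$, and $\kappa_N$ is the known harmonic conductance [5,6],

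$$
\kappa_N=\frac{\gamma k_1}{2(mk_1+\gamma^2)}\,\frac{\cosh[(N-\frac32)\alpha]}{\cosh[(N-\frac12)\alpha]},\qquad 2\cosh\alpha=2+\frac{\gamma^2k}{k_1(mk_1+\gamma^2)}. \tag{6}
$$

Consider first low temperatures $T_b=\varepsilon^2\theta_b$, with either Gaussian reservoirs or shot reservoirs of size $\varepsilon^2$. As $\varepsilon\to0$,

$$
J=\varepsilon^2\kappa_N(\theta_1-\theta_N)+\varepsilon^{n+1}\left[\Lambda(\theta_1,\theta_N)+o(1)\right]. \tag{7}
$$

When $n$ is odd and $\theta_1-\theta_N$ is non-zero and small compared with $\theta_1+\theta_N$, the coefficient $\Lambda$ is non-zero and has the sign of $g(\theta_1-\theta_N)$. This holds for all $N$, $k$ and $\gamma$ (Appendix B).

Consider next isolated shots. Let $z_t$ be the noiseless damped motion starting at $z$, and let $e_b$ be the unit vector along $v_b$. Define

$$
\mathcal E(z)=\gamma\int_0^\infty v_N(z_t)^2\,dt,\qquad \tau(\Phi)=\frac{2}{\Phi^2}\int\rho(s)\,\mathcal E(\Phi se_1)\,ds. \tag{8}
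$$

Thus $\tau\in[0,1]$ is the fraction of the energy of a shot that crosses a chain initially at rest. Appendix C proves that

$$
\lim_{\Phi\to\infty}\left[J_{\Phi,\Phi}(T_1,T_N)-\gamma\,\tau(\Phi)\,\Delta T\right]=0, \tag{9}
$$

$$
\lim_{T\to0}J_{\Phi,\Phi'}(T,T)/T=\gamma\left[\tau(\Phi)-\tau(\Phi')\right], \tag{10}
$$

$$
\lim_{\Phi\to0}\tau(\Phi)=\kappa_N/\gamma,\qquad \liminf_{\Phi\to\infty}\tau(\Phi)\ge c_{N,d}>0\quad\text{if } d>2. \tag{11}
$$

The constant $c_{N,d}$ depends only on $N$ and $d$. Moreover, $\tau(\Phi)$ is analytic in $k>0$.

Finally, with shot reservoirs the stationary state is unique, and $J_{\Phi,\Phi'}$ is real-analytic on the whole quadrant $T_1,T_N>0$ (Appendix A). These facts lead to our main assertion.

**Theorem 1.** *Let $N\ge2$ and let $U$ be even. The conductance is noise-independent if and only if $U$ is harmonic. If $U$ is not harmonic, there are shot sizes $\Phi,\Phi'$ such that*

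$$J_{\Phi,\Phi}(T_1,T_N)\ne J_{\Phi',\Phi'}(T_1,T_N)$$

*for all positive temperatures outside a closed set of zero Lebesgue measure. This conclusion also holds for non-even $U$ with $n$ odd.*

*Proof.* If $U$ is harmonic, Eq. (5) gives $J=\kappa_N\Delta T$ for all reservoirs, as anticipated in Ref. [1].

Now let $n$ be odd, and suppose that $J_{\Phi,\Phi}$ is the same function $F(T_1,T_N)$ for every $\Phi$. By Eq. (9), $\tau(\Phi)$ has a limit $\tau_*$ and $F=\gamma\tau_*\Delta T$. Hence $F(\varepsilon^2\theta_1,\varepsilon^2\theta_N)$ is exactly proportional to $\varepsilon^2$. This contradicts Eq. (7) at any point where $\Lambda\neq0$.

So $J_{\Phi,\Phi}-J_{\Phi',\Phi'}$ is not identically zero for some $\Phi,\Phi'$. Since it is analytic on the quadrant, its zero set is closed and has measure zero. ∎

The nature of the noise can also decide the direction of the flux. Here no parity assumption is needed.

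**Theorem 2.** *Let $N\ge2$ and $d>2$, and fix $U$, $m$ and $\gamma$. There are sizes $\Phi,\Phi'$ such that, for every $k$ outside a discrete subset of $(0,\infty)$,*

$$J_{\Phi,\Phi'}(T,T)\ne0$$

*for every $T$ outside a discrete subset of $(0,\infty)$. For these $k$ the conductance depends on the noise, and near each such $T$ there are temperatures at which heat flows from the colder reservoir to the hotter one.*

*Proof.* By Eq. (6), $\kappa_N\to0$ as $k\to\infty$. Choose $k_0$ for which $\kappa_N/\gamma<c_{N,d}$. By Eq. (11), $\tau(\Phi)>\tau(\Phi')$ at $k_0$ for some large $\Phi$ and small $\Phi'$. The difference is analytic in $k$, so it vanishes only on a discrete set.

For any other $k$, Eq. (10) shows that the analytic function $T\mapsto J_{\Phi,\Phi'}(T,T)$ is not identically zero, so its zeros are discrete. In contrast, $J_{\Phi,\Phi}(T,T)=0$ by reflection and uniqueness. By continuity, a non-zero flux keeps its direction when the reservoir that supplies it is slightly cooled. ∎

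In two cases the effect of rare shots can be computed exactly, and there are no exceptional temperatures or pinning constants.

**Theorem 3.** *Assume one of the following:*

- *(a) $N=2$ and $d>2$. Put $\kappa_\infty=\gamma/2m$.*
- *(b) $d=2$ and $N\geq2$. Let $\kappa_\infty$ be given by Eq. (6) with $k_\infty$ in place of $k_1$.*

*To any pair of reservoirs add independent shots of size $\Phi$ and temperatures $S_1,S_N\ge0$. As $\Phi\to\infty$, every limit point of the flux equals*

$$
J'+\kappa_\infty(S_1-S_N), \tag{12}
$$

*where $J'$ is the flux in a stationary state of the original reservoirs.*

*In case (a), and in case (b) with $U$ anharmonic and $n$ odd, it follows that for every $T_1,T_N>0$ symmetric reservoirs at those temperatures produce fluxes on both sides of $\kappa_\infty\Delta T$.*

*Proof.* In both cases, and for all reservoirs,

$$J=\kappa_\infty\Delta T+\langle R\rangle,$$

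where $R$ is a fixed continuous function with $R/H\to0$ as $H\to\infty$. In case (b), this is Eq. (5) with reference spring constant $k_\infty$, because $U'(r)-k_\infty r=o(|r|)$. In case (a), stationarity of $\langle r_1(v_1+v_2)\rangle$ and Eq. (4) give

$$
J=\frac{\gamma\,\Delta T}{2m}+\frac{\gamma}{2m}\Big\langle r_1\left[k(x_1+x_2)+\gamma(v_1+v_2)\right]\Big\rangle, \tag{13}
$$

and the averaged quantity is $O(H^{1/d+1/2})$.

By Eq. (A4) with $q=1$, $\langle H\rangle$ is bounded uniformly in $\Phi$. The stationary laws are therefore tight, and $R$ is uniformly integrable. The probability of an added shot in a fixed time interval tends to zero. Since the original dynamics is Feller, every limit law is stationary for it. This proves Eq. (12).

For the last claim, take as original reservoirs the shot reservoirs of Eq. (7), with $\varepsilon$ so small that both of their temperatures are below $\min(T_1,T_N)$. We can arrange that

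$$D\equiv J'-\kappa_\infty\varepsilon^2(\theta_1-\theta_N)\neq0.$$

If $\kappa_N\ne\kappa_\infty$, as is always true in case (a), this follows from the first term of Eq. (7). Otherwise it follows from the second. The mirrored pair of reservoirs has offset $-D$. Raise each pair to the temperatures $(T_1,T_N)$ by adding rare shots. By Eq. (12), $J-\kappa_\infty\Delta T$ tends to $D$ for one pair and to $-D$ for the other. ∎

As an illustration, take the quartic system and the parameters of Ref. [1]: $m=10$, $\gamma=k=1$ and $k_1=1/5$. The harmonic conductance is $\kappa_2=1/80$. With two shot reservoirs and any $k_3>0$, the conductance tends instead to $1/20$ as the shots become rare. The first-order Poisson term of Ref. [1] is proportional to $k_3/\lambda$ and diverges in this limit, whereas the true conductance saturates.

If only particle 1 receives rare shots and particle 2 has a Gaussian reservoir, Eqs. (7) and (12) give the limiting flux

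$$
J=\frac{T_1}{20}-\frac{T_2}{80}+O(k_3T_2^2). \tag{14}
$$

For small $k_3>0$, a shot reservoir can thus heat a Gaussian one that is almost four times hotter.

## IV. Final Remarks

Among even couplings in the class (2), insensitivity to the noise characterises the harmonic chain, whatever the length, mass, friction and pinning. Symmetric shots of a single shape suffice to detect any anharmonicity. Equation (14) shows that the effect can be of order one even when the non-linearity is arbitrarily weak. In case (b) of Theorem 3, $\kappa_\infty$ has a positive limit as $N\to\infty$. Sufficiently rare shots therefore give an asymptotically harmonic chain a conductance that does not decay with its length, although the required shot size may depend on $N$.

Some questions remain open. For $N\ge3$ and $d>2$, we have not shown that the exceptional sets of Theorem 2 are empty, nor removed the exceptional temperatures of Theorem 1. Non-even couplings with $d=2$ and $n$ even are not classified. Outside case (b), our estimates are for fixed $N$ and do not address the thermodynamic limit.

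## Appendix A: Stationary states

Let $L_0$ generate the noiseless damped motion, so that $L_0H=-\gamma(v_1^2+v_N^2)$, and let $L$ be the full generator. Constants $c,C>0$ may change from line to line. The assumptions on $U$ imply $|z|^2\le CH$, $|r_i|^d\le CH$ and $U(r)\le rU'(r)$. We write $o(H)$ for a continuous function whose ratio to $H$ vanishes as $H\to\infty$.

For Gaussian reservoirs, dissipation at high energy was established in Refs. [9,10]. We need bounds that are uniform in the nature of the noise, and we derive them directly.

### 1. Energy inequality for $d>2$

Put $\Pi_i=r_iU'(r_i)\ge0$ and $\mathcal F=\sum v_i^2+\sum\Pi_i$. Products $r_ix_j$ and $r_iv_j$ are $o(H)$, so Eq. (1) gives

$$
\begin{aligned}
\Pi_i&=L_0(v_ir_i)+v_i^2-v_iv_{i+1}+r_iU'(r_{i-1})+o(H),\\
v_{i+1}^2&=L_0(v_{i+1}r_i)+\Pi_i+v_iv_{i+1}-r_iU'(r_{i+1})+o(H).
\end{aligned}
$$

By Eq. (2) and Young's inequality, for every $\delta>0$ the product $|r_iU'(r_j)|$ is bounded both by $\delta\Pi_i+C_\delta\Pi_j+o(H)$ and by $\delta\Pi_j+C_\delta\Pi_i+o(H)$.

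Consider the ordered list $v_1^2,\Pi_1,v_2^2,\dots,\Pi_{N-1},v_N^2$. Each entry after the first is at most $\delta\mathcal F$, plus $C_\delta$ times the sum of earlier entries, plus a term $L_0(v_jr_i)+o(H)$. We substitute inductively, choosing the $\delta$ of earlier entries small enough to compensate for later constants. Summing over the list then yields

$$
\mathcal F\le C_0v_1^2+L_0B+o(H). \tag{A1}
$$

Here $B$ is a linear combination of products $v_jr_i$. The constant $C_0$ depends only on $N$ and $d$, since $k$, $\gamma$ and the lower-order part of $U$ enter only through $o(H)$. By reflection, the same inequality holds with $v_N$ in place of $v_1$ and another $B$.

### 2. Lyapunov function and moments

We first construct $W_0$, comparable to $H$, with $L_0W_0\le-cH$ for $H\ge H_*$.

For $d>2$, let $Q=x\cdot v+\gamma(x_1^2+x_N^2)/2$. Then $L_0Q=|v|^2-k|x|^2-\sum\Pi_i$, which implies $H\le\mathcal F-L_0Q/2$. By Eq. (A1), $W_0=H+\epsilon(Q/2-B)$ has the required properties for small $\epsilon$.

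For $d=2$, take the positive quadratic form whose derivative along the harmonic chain with springs $k_\infty$ is $-|z|^2$. It exists because that chain is stable, by the argument in the next paragraph. The remaining force is $o(|z|)$.

To treat bounded energies, put $\bar H(z)=\int_0^1H(z_t)\,dt$. Then $e^{-2\gamma}H\le\bar H\le H$ and

$$L_0\bar H=-\gamma\int_0^1(v_1^2+v_N^2)\,dt.$$

If $v_1$ vanishes on a time interval, then $x_1$ and $U'(r_1)$ are constant there. Since $U''>0$, $v_2$ vanishes as well, and so on along the chain. The state is then the unique equilibrium $z=0$. The same argument applies to any harmonic chain, including the linearisation at the origin. Hence $L_0\bar H\le-cH$ on $\{H\le H_*\}$.

Let $\chi$ be smooth and non-decreasing, with $\chi(s)=s$ for $s\le H_*$ and $\chi$ constant for $s\ge2H_*$. For large $M$, the function $W=W_0+M\chi(\bar H)$ satisfies, everywhere,

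$$
cH\le W\le CH,\qquad L_0W\le-cW,\qquad |\partial_vW|\le C\sqrt W,\qquad |\partial_v^2W|\le C. \tag{A2}
$$

In particular,

$$
H(z_t)\le Ce^{-ct}H(z). \tag{A3}
$$

Because the noises are centred, Taylor's formula bounds the contribution of reservoir $b$ to $LW^q$ by $C_q\left[T_bW^{q-1}+\int p^{2q}\nu_b(dp)\right]$, for each integer $q\ge1$. Young's inequality then gives $LW^q\le-c_qW^q+C_q\mathcal M_q$, with

$$\mathcal M_q=\sum_b\Big[T_b^q+\int p^{2q}\nu_b(dp)\Big].$$

Solutions are therefore global. The dynamics is Feller because the noise is additive, so stationary states exist by the Krylov–Bogolyubov argument.

Let $P_t$ be the transition semigroup. We have $P_tW^q\le e^{-c_qt}W^q+C_q\mathcal M_q$. Apply stationarity to $\min(W^q,A)$, and let first $t$ and then $A$ tend to infinity. Every stationary state then satisfies

$$
\langle H^q\rangle\le C_q\mathcal M_q,\qquad\text{in particular}\quad\langle H\rangle\le C(T_1+T_N). \tag{A4}
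$$

The constants do not depend on the reservoirs. Consequently $\langle LF\rangle=0$ for $F=H$ and for every polynomial $F$.

### 3. Analyticity in the temperatures

Take two shot reservoirs with positive temperatures. We use Harris' theorem in the form of Ref. [11]. Suppose a Markov kernel $\mathcal P$ obeys $\mathcal PW\le aW+a'$ with $a<1$. Suppose also that $\mathcal P(z,\cdot)$ dominates one non-zero measure for all $z\in\{W\le A\}$, where $A>2a'/(1-a)$. Then there is a unique invariant law $\pi$, and $\mathcal P^jF\to\pi(F)$ geometrically in the norm $\|F\|=\sup|F|/(1+W)$.

The first hypothesis holds for $P_t$, with $a'/(1-a)$ independent of $t$. For the second we follow the control approach of Ref. [8].

The linearised chain is controllable from $v_1$, because its stiffness matrix is tridiagonal with non-zero off-diagonal entries. Hence there are $2N$ times in $(0,1)$ at which unit impulses on particle 1 produce linearly independent states at time 1. Apply the inverse function theorem to the map from the impulses to the final state. Small impulses at nearby times cover a fixed ball, with bounded Jacobian, uniformly over initial states near zero. Since $\rho$ is bounded below near the origin, $P_1(z,\cdot)$ dominates a multiple of Lebesgue measure on that ball for all small $z$.

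By Eq. (A3), a sufficiently long interval without shots brings all of $\{W\le A\}$ close to zero. Harris' theorem thus applies to $P_t$ for large $t$, and

$$\mathcal RF=\int_0^\infty\left[P_tF-\pi(F)\right]dt$$

defines a bounded operator in the norm above.

Changing the rates by $\zeta_1,\zeta_N$ adds to the generator the bounded operator

$$\mathcal D_\zeta F(z)=\sum_b\zeta_b\int\rho(s)\left[F(z+\Phi_bse_b)-F(z)\right]ds,$$

where $\Phi_b$ is the shot size at end $b$. For the new stationary law, Duhamel's formula gives

$$\pi_\zeta(F)-\pi_\zeta(P_tF)=\int_0^t\pi_\zeta(\mathcal D_\zeta P_uF)\,du.$$

Letting $t\to\infty$, we find $\pi_\zeta=\pi(1-\mathcal D_\zeta\mathcal R)^{-1}$ for small $\zeta$, which is a convergent power series. The rates are proportional to the temperatures and $\|v_N^2\|<\infty$. Thus $J_{\Phi,\Phi'}$ is analytic.

## Appendix B: Heat conductance

### 1. General expression

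Let $\mathbf c_i\in\mathbb R^N$ be defined by $r_i=\mathbf c_i\cdot x$, and let $E_b$ project on site $b$. Set

$$K=k+\sum_i\mathbf c_i\mathbf c_i^{\mathsf T},\qquad \Gamma=\gamma(E_1+E_N),\qquad \mu=2\cosh\alpha-2=\frac{\gamma^2k}{1+\gamma^2}.$$

Define

$$
\varphi_j=\frac{\gamma}{1+\gamma^2}\frac{\cosh[(N-\frac12-j)\alpha]}{\cosh[(N-\frac12)\alpha]},\qquad h_j=\varphi_{j-1}-\varphi_j,\qquad y_j=\frac{h_j}{\gamma}+\gamma\varphi_0(\delta_{j,1}-\delta_{j,2N-1}).
$$

Then $\varphi_{2N-1-j}=\varphi_j$, $y_{2N-j}=-y_j$, $y_1=1-\varphi_1/\gamma$, and $h_j>0$ for $j<N$. For $2\le j\le2N-1$,

$$
y_{j-1}-y_j=\frac\mu\gamma\varphi_{j-1}+\gamma\varphi_0(\delta_{j,2}+\delta_{j,2N-1}). \tag{B1}
$$

As in Refs. [5,6], we introduce a Toeplitz matrix $Z_{ij}=\operatorname{sgn}(j-i)\,\varphi_{|j-i|}$ and a Hankel matrix $Y_{ij}=y_{i+j-1}$. They satisfy

$$
ZK-KZ=\Gamma Y+Y\Gamma-2\gamma(E_1-E_N),\qquad KY-YK=KZ\Gamma+\Gamma ZK. \tag{B2}
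$$

To verify this, note that entries with $1<i,j<N$ vanish on both sides. By transposition and reflection, only the first row remains. In the first identity it is $(-2\varphi_1,h_2,\dots,h_{N-1},0)$ on both sides. In the second, the diagonal entry vanishes. For $j\ge2$ the two sides are

$$(1+\delta_{jN})(y_{j-1}-y_j)\quad\text{and}\quad(1+\delta_{jN})\,\gamma\left[(k-\mu)\varphi_{j-1}+\varphi_0\delta_{j,2}\right].$$

These agree by Eq. (B1), because $\gamma(k-\mu)=\mu/\gamma$.

The second identity says that $K(Y-Z\Gamma)$ is symmetric. Put

$$
\Psi=\tfrac12v\cdot Yv+v\cdot ZKx+\tfrac12x\cdot K(Y-Z\Gamma)x,\qquad w_i=\mathbf c_i\cdot(Yv+ZKx).
$$

Along the noiseless harmonic motion, the $xx$ and $xv$ terms of $\dot\Psi$ cancel, and Eq. (B2) leaves $\dot\Psi=-\gamma(v_1^2-v_N^2)$. For the full dynamics we therefore have

$$
L\Psi=-\gamma(v_1^2-v_N^2)+\gamma y_1\Delta T-\sum_if(r_i)w_i.
$$

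Equation (4) gives $2J=\gamma\Delta T-\gamma\langle v_1^2-v_N^2\rangle$. Together with $\langle L\Psi\rangle=0$, this proves Eq. (5) with $\kappa_N=\varphi_1/2$.

The derivation does not use $U''(0)=1$. After a change of units, it applies to any positive reference spring constant.

### 2. Low temperatures

For the reservoirs of Eq. (7), Eq. (A4) bounds every moment of $z/\varepsilon$ uniformly in $\varepsilon$. Write $\langle LF\rangle=0$ for a polynomial $F$ of $z/\varepsilon$. The anharmonic force and the noise cumulants beyond the second contribute $O(\varepsilon)$.

The limiting equations are the moment equations of the harmonic chain with Gaussian reservoirs at $\theta_1,\theta_N$. They determine the moments degree by degree, since the stable linear drift is invertible on homogeneous polynomials of positive degree. All moments of $z/\varepsilon$ thus converge to those of the Gaussian stationary state $\langle\cdot\rangle_h$.

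The remainder $f(r)-gr^n$ is bounded by $C(|r|^{n+1}+|r|^{n+d})$. Equation (5) now yields Eq. (7), with $\Lambda=\frac g2\sum_i\langle r_i^nw_i\rangle_h$.

Write $\theta_{1,N}=\bar\theta\pm\delta$. By Eq. (B2), the stationary covariance equations are solved by

$$
\langle xx^{\mathsf T}\rangle_h=\bar\theta K^{-1}+\delta(Y-Z\Gamma)K^{-1},\qquad\langle xv^{\mathsf T}\rangle_h=\delta Z,\qquad\langle vv^{\mathsf T}\rangle_h=\bar\theta+\delta Y.
$$

It follows that $\langle r_i^2\rangle_h=\bar\theta G_i+O(\delta)$ and $\langle r_iw_i\rangle_h=\delta a_i$, where

$$G_i=\mathbf c_i\cdot K^{-1}\mathbf c_i,\qquad a_i=\mathbf c_i\cdot(ZY-YZ+Z\Gamma Z)\mathbf c_i.$$

For odd $n$, Wick's theorem gives

$$
\Lambda=\frac{g\,n!!}{2}\,\delta\Big[\bar\theta^{(n-1)/2}\sum_iG_i^{(n-1)/2}a_i+O(\delta)\Big]. \tag{B3}
$$

For $N=2$ and $n=3$, this reproduces the Gaussian first-order term of Ref. [1].

The matrix with entries $\mathbf c_i\cdot\mathbf c_j$ is the discrete Dirichlet Laplacian. Its Green function gives

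$$
G_i=1-k\,\frac{\sinh(i\xi)\sinh[(N-i)\xi]}{\sinh\xi\,\sinh(N\xi)},\qquad 2\cosh\xi=2+k.
$$

Thus $G_i=G_{N-i}>0$, and $G_i$ decreases towards the centre of the chain. The sign of $\Lambda$ stated after Eq. (7) follows from the next inequality.

### 3. Sign of the correction

*If $\omega_i=\omega_{N-i}>0$ is non-increasing towards the centre, then $\sum_{i=1}^{N-1}\omega_ia_i>0$.*

Fix $i$ and put $u=Z^{\mathsf T}\mathbf c_i$, so that $a_i=2u\cdot Y\mathbf c_i-\gamma(u_1^2+u_N^2)$. The components are

$$
u_j=\begin{cases}h_{j-i}-\varphi_0\delta_{j,i+1},&j>i,\\ h_{i+1-j}-\varphi_0\delta_{j,i},&j\le i,\end{cases}\qquad (Y\mathbf c_i)_j=y_{i+j}-y_{i+j-1}.
$$

Inserting Eq. (B1), we obtain $a_i=(2\mu/\gamma)p_i+\gamma q_i$, with

$$
\begin{aligned}
p_i&=\varphi_0(\varphi_{2i-1}+\varphi_{2i})-\sum_{l=1}^{N-i}h_l\varphi_{2i+l-1}-\sum_{l=1}^{i}h_l\varphi_{2i-l},\\
q_i&=\varphi_0^2(\delta_{i,1}+\delta_{i,N-1})-h_i^2-h_{N-i}^2.
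\end{aligned}
$$

We shall use the identity

$$
\varphi_0=\varphi_{N-1}+\sum_{l=1}^{N-1}h_l, \tag{B4}
$$

in which all terms are positive. Since $\omega_i\le\omega_1$, it immediately gives

$$\sum_i\omega_iq_i=2\Big(\omega_1\varphi_0^2-\sum_i\omega_ih_i^2\Big)>0.$$

Next fix $1\le j\le N-1$ and consider the window sums $\Omega(t)=\sum_{s=t}^{t+2j-1}\varphi_s$. They are proportional to $\cosh[(N-j-t)\alpha]$, so $\Omega(t)\le\Omega(1)$ for $1\le t\le N-j$.

In $\sum_{i\le j}p_i$, the positive terms add up to $\varphi_0\Omega(1)$. The coefficient of $-h_l$ is the sum of $\varphi_s$ over the indices

$$s=2i+l-1\quad\left(1\le i\le\min(j,N-l)\right),\qquad s=2i-l\quad(l\le i\le j).$$

These indices are distinct, because the two families have opposite parity. They lie between $l$ and $\min(l+2j-1,\,2N-1-l)$, and hence in the window starting at $t=\min(l,N-j)$. The coefficient is therefore at most $\Omega(1)$. Equation (B4) gives

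$$\sum_{i\le j}p_i\ge\varphi_{N-1}\Omega(1)>0.$$

Finally, $p_i=p_{N-i}$, and $\omega$ is a non-negative combination of the constant sequence and the indicators of the sets $\{i\le j\}\cup\{i\ge N-j\}$ with $j<N/2$. Hence $\sum_i\omega_ip_i>0$, which completes the proof.

## Appendix C: Poisson conductance

The picture of complete relaxation between rare pulses is familiar for single oscillators [12]. For the chain it requires control of the sensitivity to the residual motion.

### 1. Exact balance

By Eq. (A3), $\mathcal E$ is continuous and $0\le\mathcal E\le H$. Between shots it decreases at the rate $\gamma v_N^2$. In a stationary state this loss balances the jumps, so Eq. (4) becomes

$$
J=\sum_b\frac{2\gamma T_b}{\Phi_b^2}\int\rho(s)\,\big\langle\mathcal E(z+\Phi_bse_b)-\mathcal E(z)\big\rangle\,ds-\gamma T_N. \tag{C1}
$$

All the energy of a shot is eventually dissipated at one of the two ends. By reflection,

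$$2\Phi^{-2}\int\rho(s)\,\mathcal E(\Phi se_N)\,ds=1-\tau(\Phi).$$

Replacing $z$ by zero in Eq. (C1) would therefore give $\gamma[\tau(\Phi_1)T_1-\tau(\Phi_N)T_N]$. We justify this replacement in two limits, using

$$
0\le\mathcal E(z+pe_b)\le2H(z)+p^2. \tag{C2}
$$

If $T_1=T_N=T\to0$ at fixed shot sizes, then $\langle H\rangle\to0$ by Eq. (A4). Continuity of $\mathcal E$ and Eq. (C2) prove Eq. (10).

### 2. Rare shots at fixed temperatures

Let both sizes equal $\Phi\to\infty$, and put $t_\Phi=\Phi^{2-2/d}$. The rates are $O(\Phi^{-2})$ and $\langle H\rangle\le C$. With probability tending to one, no shot has occurred during the last $t_\Phi$ units of time, and the energy at the start of that interval was at most $\Phi^2$. On this event, Eq. (A3) gives $|z|\le C\Phi e^{-ct_\Phi}$.

The noiseless trajectories from $z+\Phi se_b$ and from $\Phi se_b$ both stay in a convex set $\{H\le C\Phi^2\}$. By Eq. (2), the vector field has Lipschitz constant $O(\Phi^{2-4/d})$ there. On any fixed interval $[0,t]$, Gronwall's inequality bounds their distance by

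$$
C\Phi\exp\left(-c\,\Phi^{2-2/d}+Ct\,\Phi^{2-4/d}\right),
$$

which vanishes faster than any power of $1/\Phi$. The energy dissipated after time $t$ is at most $C\Phi^2e^{-ct}$ on either trajectory. Letting first $\Phi$ and then $t$ tend to infinity, we find, on this event and uniformly in $s$,

$$\Phi^{-2}\left|\mathcal E(z+\Phi se_b)-\mathcal E(\Phi se_b)\right|\to0.$$

By Eq. (C2), the complementary event contributes a vanishing amount to the average. Also $\Phi^{-2}\langle\mathcal E(z)\rangle\to0$. Equation (C1) now gives Eq. (9).

### 3. The transmitted fraction

As $p\to0$, the trajectory from $pe_1$, divided by $p$, tends to the harmonic one, and Eq. (A3) provides an integrable bound. Along the harmonic trajectory,

$$\gamma\int_0^\infty(v_1^2+v_N^2)\,dt=\frac12,\qquad\gamma\int_0^\infty(v_1^2-v_N^2)\,dt=\Psi(e_1)=\frac{y_1}2.$$

Hence $\tau\to(1-y_1)/2=\kappa_N/\gamma$ as $\Phi\to0$.

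For $d>2$, integrate the reflected form of Eq. (A1) along the trajectory from $pe_1$. The function $B$ vanishes at both endpoints. All explicit terms of Eq. (A1) are $O(H)$ near the origin, so the remainder can be bounded by $\delta H+C_\delta\min(H,1)$ for any $\delta>0$. By Eq. (A3), its integral is at most $C\delta p^2+O(\log|p|)$. Thus, as $|p|\to\infty$,

$$\int_0^\infty v_1^2\,dt\le C_0\int_0^\infty v_N^2\,dt+o(p^2).$$

The total dissipated energy is $p^2/2$. Fatou's lemma in $s$ then proves the second part of Eq. (11), with $c_{N,d}=1/(1+C_0)$.

It remains to prove analyticity in $k$. Fix $\Phi$ and $k_*>0$. The initial states in Eq. (8) form a bounded set, so at some common time $t_*$ all their trajectories lie in an arbitrarily small ball around zero. Since $U$ is analytic, the solutions on $[0,t_*]$ extend holomorphically to $k$ in a small complex disc around $k_*$. At time $t_*$ they lie in a small complex ball. In that ball, the Hermitian Lyapunov form of the stable linearisation at $k_*$ decreases exponentially, uniformly on a sufficiently small disc. The integrals in Eq. (8) therefore converge uniformly, and $\tau(\Phi)$ is holomorphic near $k_*$.

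## References

1. W. A. M. Morgado and S. M. Duarte Queirós, Phys. Rev. E **86**, 041108 (2012); arXiv:1207.6044.
2. K. Kanazawa, T. Sagawa and H. Hayakawa, Phys. Rev. E **87**, 052124 (2013).
3. M. M. Cândido, W. A. M. Morgado and S. M. Duarte Queirós, Phys. Rev. E **96**, 032143 (2017).
4. E. H. Colombo, L. A. C. A. Defaveri and C. Anteneodo, arXiv:1907.07555 (2019).
5. Z. Rieder, J. L. Lebowitz and E. Lieb, J. Math. Phys. **8**, 1073 (1967).
6. H. Nakazawa, Prog. Theor. Phys. Suppl. **45**, 231 (1970).
7. R. Lefevere and A. Schenkel, J. Stat. Phys. **115**, 1389 (2004).
8. V. Nersesyan and R. Raquépas, arXiv:1903.08089 (2019).
9. L. Rey-Bellet and L. E. Thomas, Commun. Math. Phys. **225**, 305 (2002).
10. N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet, Electron. J. Probab. **23**, no. 55 (2018).
11. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).
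12. A. Ichiki, Y. Tadokoro and M. I. Dykman, arXiv:1301.5966 (2013).
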